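\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{float}
\usepackage[colorlinks]{hyperref}
\providecommand{\keywords}[1]{\textbf{\textit{Keywords:}} #1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spr}{sp}
\title{A symmetric chain decomposition of $L(5,n)$ by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Wen proved that Young's lattice $L(5,n)$ has a symmetric chain decomposition by tabulating nine families of chains and verifying by computer that they partition the lattice. We give a short, self-contained proof that needs neither tables nor a computer.
\end{abstract}

\keywords{Young's lattice, symmetric chain decomposition, spread}

\section{Introduction}

\textbf{Young's lattice} $L(m,n)$ consists of the integer sequences $0\le a_1\le\dots\le a_m\le n$, compared entry by entry. The \textbf{rank} of a sequence is its sum. We write $x\to x'$, and speak of a \textbf{step}, when $x'$ covers $x$. A \textbf{symmetric chain} is a sequence of elements joined by steps whose first and last ranks add up to $mn$. A \textbf{symmetric chain decomposition} (\textbf{SCD}) is a partition into such chains.

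Stanley \cite{Stanley} conjectured that every $L(m,n)$ has an SCD. The cases $m=3,4$ are due to Rie\ss{} \cite{Riess}, Lindstr\"om \cite{Lind} and West \cite{West}. David, Spink and Tiba \cite{DST} covered a dilated copy of $L(5,n)$ by disjoint symmetric chains of $L(5,27n)$. Wen settled $m=5$ in \cite{Wen5} and $m=6$ in \cite{Wen6}, both times with computer assistance. We reprove the first of these results.

\begin{theorem}[Wen]\label{main}
If $\min(m,n)=5$, then $L(m,n)$ has an SCD.
\end{theorem}

Conjugation of partitions gives $L(m,n)\cong L(n,m)$, so it is enough to decompose $L(5,n)$ for every $n$. We divide it into three classes by comparing three integers attached to each element. Two of the classes are handled by one lemma about rectangles, and the third is a disjoint union of products.

The proof quotes no outside result, but it borrows several ideas. The spread is O'Hara's statistic \cite{OHara}. Our sweeps are Dhand's transversal chains \cite{Dhand}, and Lemma~\ref{sweep} is a version of his analysis of them. Removing outer layers from $L(3,r)$ goes back to Lindstr\"om. The largest debt is to Wen \cite{Wen5}: peeling perimeters off rectangles of parallel chains is his method, and our three classes were found by studying his families $C_1$--$C_2$, $C_3$--$C_6$ and $C_7$--$C_9$. In particular the chains of Lemma~\ref{shell} occur in $C_7$--$C_9$. What is new is the description of the classes by the inequalities \eqref{sigma}, together with their uniform treatment. Since the classes partition the lattice by definition, no generating function identity has to be verified.

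Section~\ref{parallel} constructs the parallel chains, Section~\ref{symmetric} shows how to cut symmetric chains out of them, and Section~\ref{proof} proves the theorem.

\section{Parallel chains and blocks}\label{parallel}

We encode an element of $L(m,n)$ by the \textbf{word}
\[
x=(x_0,\dots,x_m)=(n-a_m,\ a_m-a_{m-1},\ \dots,\ a_2-a_1,\ a_1).
\]
Every list of $m+1$ nonnegative integers with sum $n$ occurs once, and $\rank x=\sum_c c\,x_c$. A step moves one unit from some $x_c$ to $x_{c+1}$; we call $c$ its \textbf{color}. The reversed word $x^*$ has rank $mn-\rank x$, and $x\to x'$ holds if and only if $x'^*\to x^*$. The \textbf{spread} of $x$ is
\[
\spr(x)=\max_{0\le c<m}(x_c+x_{c+1}),
\]
and a pair $(x_c,x_{c+1})$ attaining it is \textbf{maximal}. Reading entries outside a word as $0$, put
\[
T_g(s,x)=\sum_{h=0}^{g}(s-x_{h-1}-x_h).
\]
If $(x_g,x_{g+1})$ is the first maximal pair of $x$, put $\tau(x)=T_g(\spr(x),x)$.

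Let $m\ge3$, $y\in L(m-2,N)$ and $s\ge\spr(y)$. We move a pair of sum $s$ through $y$ from left to right. For $0\le g\le m-1$, \textbf{stage} $g$ consists of the words
\[
(y_0,\dots,y_{g-1},\ s-z,\ z,\ y_g,\dots,y_{m-2}),\qquad y_{g-1}\le z\le s-y_g,
\]
which are joined by steps of color $g$. Each stage begins with the word that ends the previous one. So the stages form one chain in $L(m,N+s)$, the \textbf{sweep}
\[
\Phi_s(0,y)\to\Phi_s(1,y)\to\dots\to\Phi_s(\ell,y),\qquad \ell=ms-2N,
\]
and stage $g$ ends at position $T_g(s,y)$. For example, the sweep of $y=0100$ with $s=2$ is
\begin{gather*}
200100\to110100\to020100\to011100\to010200\\
\to010110\to010020\to010011\to010002.
\end{gather*}
Call a pair $(i,y)$ with $0\le i\le\ell$ \textbf{admissible} if $\spr(y)<s$, or if $\spr(y)=s$ and $i\le\tau(y)$.

\begin{lemma}\label{sweep}
\begin{enumerate}
\item[(a)] The word $x=\Phi_s(i,y)$ has spread $s$ and rank $\rank y+2N+i$. Moreover $x^*=\Phi_s(\ell-i,y^*)$ and
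\[
x_0=\max(s-i,\,y_0),\qquad x_m=\max(s-(\ell-i),\,y_{m-2}).
\]
If $x$ lies in stage $g$, then $T_g(s,x)=i$.
\item[(b)] If $y\to y'$ is a step of color $c$ between words of spread at most $s$, then $\Phi_s(i,y)\to\Phi_s(i,y')$ for all $i\le T_c(s,y)$.
\item[(c)] Every $x\in L(m,N+s)$ of spread $s$ equals $\Phi_s(i,y)$ for exactly one admissible pair, and then $i=\tau(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bounds on $z$ say that the inserted pair is maximal. They are symmetric under reversal, which gives $x^*$. The sweep starts at $(s,0,y)$, which gives the rank. The first entry is $s-i$ during stage $0$ and $y_0$ afterwards, and the last entry follows by reversal. In stage $g$ we have $T_g(s,x)=T_{g-1}(s,y)+z-y_{g-1}=i$, where $T_{-1}=0$.

(b) The range of $z$ is the same for $y$ and $y'$ in the stages before $c$. In stage $c$ it starts at the same value and is longer for $y'$. So the two words have the same pair inserted at the same place, to the left of the two entries in which $y$ and $y'$ differ.

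(c) Assign each position $i$ to the earliest stage $g$ containing it, so that $g=0$ or $z>y_{g-1}$. The inserted pair is then the first maximal pair of $\Phi_s(i,y)$ if and only if $y_h+y_{h+1}<s$ for all $0\le h\le g-2$. We claim that this is equivalent to admissibility. This is clear if $\spr(y)<s$. If $\spr(y)=s$ and $(y_c,y_{c+1})$ is the first maximal pair of $y$, the condition says $g\le c+1$. Stage $c+1$ has no steps, so this means $g\le c$, that is, $i\le\tau(y)$.

An admissible pair is therefore determined by $x=\Phi_s(i,y)$: we get $y$ by deleting the first maximal pair, and $i=\tau(x)$ by (a). Conversely, let $x$ have spread $s$, and delete its first maximal pair $(x_g,x_{g+1})$ to get $y$. We have $x_{g+2}\le x_g$, and $x_{g-1}<x_{g+1}$ if $g>0$. Hence $\spr(y)\le s$, and $x$ lies on the sweep of $y$ with earliest stage $g$. By the claim its position is admissible.
\end{proof}

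We also need two sets of words that are products.

\begin{lemma}\label{block}
Let $r,k\ge0$. The words of spread at most $r+k$ whose first and last entries are at most $r$ are, in $L(3,2r+k)$,
\begin{equation}\label{block3}
(r-u,\ k-p+u,\ r+p-v,\ v),\qquad 0\le u\le v\le r,\quad 0\le p\le k,
\end{equation}
and, in $L(5,3r+2k)$,
\begin{equation}\label{block5}
\begin{gathered}
(r-u,\ k-p+u,\ r+p-v,\ k-q+v,\ r+q-w,\ w),\\
0\le u\le v\le w\le r,\quad 0\le p\le q\le k.
\end{gathered}
\end{equation}
Each word is listed once, and increasing one parameter by $1$ is a step.
\end{lemma}

\begin{proof}
Every integer vector with the right length and sum has the displayed form for unique integer parameters. Its adjacent sums fall short of $r+k$ by $p,\ v-u,\ k-p$ in \eqref{block3}, and by $p,\ v-u,\ q-p,\ w-v,\ k-q$ in \eqref{block5}. So the conditions on the spread and on the end entries are exactly the listed inequalities, and these make all entries nonnegative. Increasing a parameter moves one unit one place to the right.
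\end{proof}

\section{From parallel chains to symmetric chains}\label{symmetric}

The \textbf{depth} of a point $(i,j)$ of the integer rectangle $[0,A]\times[0,B]$ is $\min(i,A-i,j,B-j)$. The points of depth $t$ split into an \textbf{upper hook} and a \textbf{lower hook},
\[
(t,t)\rightsquigarrow(t,B-t)\rightsquigarrow(A-t,B-t),\qquad
(t+1,t)\rightsquigarrow(A-t,t)\rightsquigarrow(A-t,B-t-1),
\]
where $\rightsquigarrow$ denotes a straight run of zero or more steps. The lower hook is omitted if $A=2t$ or $B=2t$.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.55]
\foreach \i in {0,...,9}{\foreach \j in {0,...,4}{\fill (\i,\j) circle (.09);}}
\draw[thick] (0,0)--(0,4)--(9,4) (1,1)--(1,3)--(8,3) (2,2)--(7,2);
\draw[thick,dashed] (1,0)--(9,0)--(9,3) (2,1)--(8,1)--(8,2);
\end{tikzpicture}
\caption{Upper hooks (solid) and lower hooks (dashed).}
\end{figure}

The hooks form an SCD of the rectangle. Applying this to each pair of chains gives the classical fact \cite{BTK} that a product of two posets with SCDs has an SCD. We will use that the hooks need few vertical steps: a step $(i,j)\to(i,j+1)$ on a hook of depth $t$ satisfies
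\begin{equation}\label{vertical}
i=t\le j\qquad\text{or}\qquad A-i=t\le B-1-j.
\end{equation}

\begin{lemma}\label{frame}
Let $e\ge1$, and let $X:[0,A]\times[0,B]\times[0,b]\to L(5,n)$ be a map such that $\rank X(i,j,p)-i-j-p$ is constant and $X(i,j,p)^*=X(A-i,B-j,b-p)$. Suppose that, whenever both sides are defined,
\begin{enumerate}
\item[(F1)] $X(i,j,p)\to X(i+1,j,p)$;
\item[(F2)] $X(i,j,p)\to X(i,j+1,p)$ if $i\le j$ and $i<e$;
\item[(F3)] $X(i,j,p)\to X(i,j,p+1)$ if $\max(i,j)\le e+p$.
\end{enumerate}
If $H$ is a hook of $[0,A]\times[0,B]$ of depth less than $e$, and $X$ is injective on $H\times[0,b]$, then $X(H\times[0,b])$ is a disjoint union of symmetric chains.
\end{lemma}

\begin{proof}
By reversal, the step in (F2) also exists if $A-i\le B-1-j$ and $A-i<e$, and the step in (F3) also exists if $\max(A-i,B-j)\le e+b-1-p$.

List the points of $H$ in order as $(i_h,j_h)$, $0\le h\le M$, and put $Y(h,p)=X(i_h,j_h,p)$. By (F1), (F2) and \eqref{vertical}, all the steps $Y(h,p)\to Y(h+1,p)$ exist. Since $H$ has depth less than $e$,
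\[
\max(i_h,j_h)\le e+h,\qquad \max(A-i_h,B-j_h)\le e+M-h.
\]
So (F3) gives $Y(h,p)\to Y(h,p+1)$ whenever $h\le p$ or $M-h\le b-1-p$. By \eqref{vertical} again, $Y$ maps every hook of $[0,M]\times[0,b]$ to a sequence of steps. The coordinates $i,j,p$ of the two ends of such a sequence add up to $A+B+b$. Their ranks therefore add up to $\rank X(0,0,0)+\rank X(A,B,b)=5n$.
\end{proof}

In the next lemma, elements of $L(2,r)$ and $L(3,r)$ are written as increasing sequences rather than as words. The chains
\[
K_t:\ (t,t)\rightsquigarrow(t,r-t)\rightsquigarrow(r-t,r-t),\qquad 0\le t\le r/2,
\]
form an SCD of $L(2,r)$.

\begin{lemma}\label{shell}
The set $D_r=\{(u,v,w)\in L(3,r): u\le1\text{ or }w\ge r-1\}$ is a disjoint union of symmetric chains of $L(3,r)$.
\end{lemma}

\begin{proof}
The chains $P_t=\{0\}\times K_t$ partition the face $u=0$, and the chains $Q_t=K_t\times\{r\}$ partition the face $w=r$. The two faces meet in $P_0\cap Q_0$, and $P_0\cup Q_0$ is a symmetric chain from $(0,0,0)$ to $(r,r,r)$. The rest of $D_r$ is partitioned by the chains
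\[
J_v:\ (1,v,v)\rightsquigarrow(1,v,r-1)\rightsquigarrow(v,v,r-1),\qquad 1\le v\le r-1.
\]
For $1\le t\le r/2$, follow $P_t$ by $J_{r-t}$ and then by the last point of $Q_t$. This chain runs from rank $2t$ to rank $3r-2t$. For $1\le t<r/2$, follow $J_t$ by $Q_t$ without its last point. This chain runs from rank $2t+1$ to rank $3r-2t-1$. If $t=r/2$, then $Q_t$ is a single point, so every point has been used once.
\end{proof}

\section{Proof}\label{proof}

Let $x\in L(5,n)$. Put $s=\spr(x)$, $N=n-s$ and $\ell=5s-2N$. Write $x=\Phi_s(i,y)$ with $(i,y)$ admissible, and put $s'=\spr(y)\le s$. Let $\sigma$ be the largest integer such that
\begin{equation}\label{sigma}
\max(y_0,y_3)\le N-\sigma\qquad\text{and}\qquad\min(i,\ell-i)\ge2\sigma-N.
\end{equation}
These inequalities then hold for every smaller integer as well. Each $x$ lies in exactly one of the classes
\[
\text{I: }\ \sigma<s',\qquad\quad\text{II: }\ s'\le\sigma<s,\qquad\quad\text{III: }\ s\le\sigma.
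\]
We partition each class into symmetric chains. When we fix parameters below, we take only values that occur in the class.

\medskip\noindent\textbf{Class I.}
Fix $s$ and $s'$, and put $b=N-s'$ and $e=s'-b$. Both are nonnegative, since $s'\le N\le2s'$. The class is defined by the failure of \eqref{sigma} at $s'$, that is, by
\begin{equation}\label{classI}
\max(y_0,y_3)>b\qquad\text{or}\qquad\min(i,\ell-i)<e.
\end{equation}
This is impossible if $e=0$, because $y_0,y_3\le s'$. So $e\ge1$ and $b<s'$. By Lemma~\ref{sweep}(c) with $m=3$, the words of spread $s'$ in $L(3,N)$ are listed once each by
\[
y(j,p)=\Phi_{s'}\bigl(j,(b-p,p)\bigr),\qquad 0\le j\le B:=3s'-2b,\quad 0\le p\le b,
\]
and $\tau(y(j,p))=j$. By Lemma~\ref{sweep}(a), the first entry of $y(j,p)$ exceeds $b$ exactly when $j<e$, and its last entry exceeds $b$ exactly when $B-j<e$. So \eqref{classI} says that $(i,j)$ has depth less than $e$ in $[0,\ell]\times[0,B]$.

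If $s'<s$, all pairs are admissible. If $s'=s$, then $\ell=B$ and admissibility means $i\le j$, which selects exactly the upper hooks. Put $X(i,j,p)=\Phi_s(i,y(j,p))$. In both cases our elements are listed once each by $X$ on the sets $H\times[0,b]$, where $H$ runs over a collection of hooks of depth less than $e$.

It remains to check the hypotheses of Lemma~\ref{frame}, with $A=\ell$. The rank and reversal conditions follow from Lemma~\ref{sweep}(a), and (F1) holds by construction. The step $y(j,p)\to y(j+1,p)$ lies in some stage $c$ and has color $c$. By Lemma~\ref{sweep}(a),
\[
T_c(s,y(j,p))\ge T_c(s',y(j,p))=j,
\]
so Lemma~\ref{sweep}(b) gives (F2). If $j\le e+p$, then $y(j,p)=(s'-j,\,j,\,b-p,\,p)$ lies in stage $0$. Increasing $p$ is then a step of color $2$, and
\[
T_2(s,y(j,p))\ge T_2(s',y(j,p))=e+p.
\]
So Lemma~\ref{sweep}(b) gives (F3).

\medskip\noindent\textbf{Class II.}
Fix $s$ and $\sigma$, and put $r=N-\sigma$ and $k=2\sigma-N$. Here $r\ge0$ by \eqref{sigma}, and $k\ge0$ because $N\le2s'\le2\sigma$. The conditions $s'\le\sigma=r+k$ and \eqref{sigma} say that $y$ is one of the words \eqref{block3} and that $k\le i\le\ell-k$. All these pairs are admissible, since $\sigma<s$. The failure of \eqref{sigma} at $\sigma+1$ says that
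\begin{equation}\label{classII}
u=0\qquad\text{or}\qquad v=r\qquad\text{or}\qquad\min(i-k,\ \ell-k-i)<2.
\end{equation}

Split the triangle $0\le u\le v\le r$ into the zigzags $v-u\in\{d,d+1\}$, where $d$ is even and $0\le d\le r$. Fix $d$. The points of its zigzag are
\[
(u,v)=\bigl(\lfloor j/2\rfloor,\ d+\lceil j/2\rceil\bigr),\qquad 0\le j\le B:=2(r-d).
\]
Thus $u=0$ exactly when $j<2$, and $v=r$ exactly when $B-j<2$. Let $y(j,p)$ be the corresponding word \eqref{block3}, and define
\[
X(i,j,p)=\Phi_s(k+i,\,y(j,p)),\qquad 0\le i\le A:=\ell-2k.
\]
By \eqref{classII}, our elements are listed once each by the $X(i,j,p)$ for which $(i,j)$ has depth less than $2$ in $[0,A]\times[0,B]$.

We apply Lemma~\ref{frame} with $e=2$ and $b=k$. Reversal acts on \eqref{block3} by $(u,v,p)\mapsto(r-v,r-u,k-p)$, so $y(j,p)^*=y(B-j,k-p)$. The rank and reversal conditions now follow from Lemma~\ref{sweep}(a), and (F1) holds by construction. Since $s\ge r+k+1$, every word $y$ in \eqref{block3} satisfies, for every color $c$,
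\begin{gather*}
T_c(s,y)\ge T_0(s,y)=s-r+u\ge k+1,\\
T_1(s,y)=2s-2r-k+u+p\ge k+2+p.
\end{gather*}
By Lemma~\ref{sweep}(b), the first line gives (F2). The second gives (F3), because increasing $p$ is a step of color $1$.

\medskip\noindent\textbf{Class III.}
This class is defined by the validity of \eqref{sigma} at $s$. By the formulas for the end entries in Lemma~\ref{sweep}(a), that condition is $\max(x_0,x_5)\le N-s=n-2s$. Equivalently,
\[
\spr(x)\le S,\qquad\text{where}\quad S=\left\lfloor\frac{n-\max(x_0,x_5)}{2}\right\rfloor.
\]
Fix $S$, and put $r=n-2S$ and $k=3S-n$. Then $r\ge0$, and $k\ge0$ because $n\le3\spr(x)$. Also $n=3r+2k$ and $S=r+k$. Our elements are the words with $\spr(x)\le r+k$ and $\max(x_0,x_5)\in\{r-1,r\}$. By Lemma~\ref{block}, they are the words \eqref{block5} with $u\le1$ or $w\ge r-1$. They therefore form a copy of
\[
D_r\times L(2,k).
\]
By Lemma~\ref{shell} and the product rule, this set splits into chains of steps whose two ends have parameter sums totalling $3r+2k$. The word \eqref{block5} has rank $6r+4k+(u+v+w+p+q)$. So the end ranks of each chain add up to $2(6r+4k)+3r+2k=5n$.

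\medskip
All three classes are disjoint unions of symmetric chains, which proves Theorem~\ref{main}.\qed

\begin{thebibliography}{99}
\bibitem{BTK} N.~G. de Bruijn, C. van Ebbenhorst Tengbergen and D. Kruyswijk, \emph{On the set of divisors of a number}, Nieuw Arch. Wiskunde (2) 23 (1951), 191--193.

\bibitem{DST} S. David, H. Spink and M. Tiba, \emph{Geometric symmetric chain decompositions}, arXiv:1703.10954.

\bibitem{Dhand} V. Dhand, \emph{Rank-unimodality of Young's lattice via explicit chain decomposition}, arXiv:1303.2536.

\bibitem{Lind} B. Lindstr\"om, \emph{A partition of $L(3,n)$ into saturated symmetric chains}, European J. Combin. 1 (1980), 61--63.

\bibitem{OHara} K.~M. O'Hara, \emph{Unimodality of Gaussian coefficients: a constructive proof}, J. Combin. Theory Ser. A 53 (1990), 29--52.

\bibitem{Riess} W. Rie\ss, \emph{Zwei Optimierungsprobleme auf Ordnungen}, Arbeitsberichte des Instituts f\"ur Mathematische Maschinen und Datenverarbeitung, Erlangen, 1978.

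\bibitem{Stanley} R.~P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods 1 (1980), 168--184.

\bibitem{Wen5} X. Wen, \emph{A symmetric chain decomposition of $L(5,n)$}, Enumer. Combin. Appl. 4:1 (2024), Article S2R5; arXiv:2212.02700.

\bibitem{Wen6} X. Wen, \emph{A symmetric chain decomposition of $L(6,n)$}, arXiv:2604.23042.

\bibitem{West} D.~B. West, \emph{A symmetric chain decomposition of $L(4,n)$}, European J. Combin. 1 (1980), 379--383.
\end{thebibliography}
\end{document}
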